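\documentclass{amsart}
\usepackage{amssymb, enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\AAM}{\mathbb{A}(\M)}
\newcommand{\two}{\mathbf{2}}
\newcommand{\nand}{\mathbin{\uparrow}}
\newcommand{\Case}[1]{\smallskip\textbf{Case #1:}}
\newcommand{\Proofitem}[1]{\smallskip\textbf{#1:}}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{A short proof that finite degree is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moore proved that no algorithm decides whether the clone of a finite algebra
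is determined by finitely many relations. We give a short, self-contained
proof using a different algebra. Its elements are the atomic formulas over a
two-element set, together with an absorbing element, and its operations apply
Horn rules that simulate a Minsky machine. The algebra has finite degree
exactly when the machine halts. We also recover Moore's bounds on the degree,
in a fixed signature and with a semilattice operation.
\end{abstract}

\subjclass[2020]{08A40; 03D35}
\keywords{clone; finite degree; finitely related; undecidability; Horn rule}
\maketitle

\section{Introduction}\label{sec:intro}

The term operations of a finite algebra $\A$ form its \emph{clone}. By the
theorem of Geiger~\cite{Geiger} and of Bodnar\v{c}uk, Kalu\v{z}nin, Kotov, and
Romov~\cite{BKKR}, they are exactly the operations that preserve every
subuniverse of every finite power of $\A$. Often the powers up to some $\A^d$
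suffice. The least such $d\geq 1$ is the \emph{degree} $\deg(\A)$, and we put
$\deg(\A)=\infty$ if there is none. Algebras of finite degree are also called
\emph{finitely related}. The \emph{Finite Degree Problem} is to recognize them:
\begin{itemize}[leftmargin=6em]
  \item[\texttt{Input:}] the tables of finitely many operations on a finite set
  \item[\texttt{Output:}] whether the resulting algebra has finite degree.
\end{itemize}

Much is known for special classes. A near unanimity term forces finite
degree~\cite{BP}, as does, more generally, a cube term~\cite{AMM}. In a
congruence modular variety a cube term is also necessary~\cite{Barto}. Among
finite semigroups both answers occur~\cite{DJPS, Mayr}. The general problem was
shown to be undecidable by Moore~\cite{Moore}, whose paper also recounts its
history. From a Minsky machine he builds a finite algebra that has finite
degree if and only if the machine halts. In the halting case the degree lies
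between $\kappa$ and $\kappa+15$, where $\kappa$ is the largest sum of the
registers during the computation. Most of his proof concerns the upper bound,
which he obtains by dividing the subpowers of his algebra into five cases and
proving an entailment theorem for each. We know of no other proof.

We prove Moore's theorem with an algebra whose clone can be written down
completely. Each Horn rule $\rho$ defines an operation $f_\rho$ on atomic
formulas over $\{0,1\}$, and we take the rules of a finite program as
fundamental operations. Then $f_\rho$ is a term operation exactly when $\rho$
is derivable from the program. It preserves the relations of arity at most $d$
exactly when $\rho$ becomes derivable under every identification of its
variables that leaves at most $2^d$ of them. The relations of arity at most $5$
exclude essentially all other operations. So the question is whether every
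underivable rule has an underivable instance of bounded size. Our program runs
a machine along a directed path and collapses the path if the machine halts on
it. Long paths therefore survive precisely when the machine does not halt.

Several ingredients come from earlier work. Reducing from Minsky machines and
comparing the degree with the size of the registers are Moore's ideas. The use
of an absorbing element and a flat semilattice in undecidability proofs is due
to McKenzie~\cite{McKenzie}, and Jackson~\cite{Jackson} developed a translation
of universal Horn logic into the equational logic of flat algebras. Simulating
a counter machine by Horn rules over a successor relation is standard in
database theory; see Gaifman, Mairson, Sagiv, and Vardi~\cite{GMSV}. Our
question about bounded instances is a relative of the question whether a
Datalog program solves a finite-domain constraint satisfaction problem, which
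Rydval~\cite{Rydval} proved undecidable. We use none of these results. Beyond
elementary algebra, the proof needs only the undecidability of the halting
problem for Minsky machines.

Sections~\ref{sec:minsky} and~\ref{sec:background} fix conventions.
Section~\ref{sec:algebra} defines the algebra, and Section~\ref{sec:encoding}
relates its terms to derivations. The lower and upper bounds on the degree are
proved in Sections~\ref{sec:nohalt} and~\ref{sec:halt}.
Section~\ref{sec:conclusion} states the main theorem and then adds the fixed
signature and the linear lower bound.

\section{Minsky machines}\label{sec:minsky}

A \emph{Minsky machine} $\M$ has finitely many states, among them the initial
state $1$ and the halting state $0$, and $r\geq 1$ registers that store
non-negative integers. Every state $i\neq 0$ carries exactly one instruction,
of one of two kinds:
\begin{itemize}
  \item $(i,R,j)$: add $1$ to register $R$ and go to state $j$;
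  \item $(i,R,k,j)$: if register $R$ is zero go to state $k$, and otherwise
    subtract $1$ from it and go to state $j$.
\end{itemize}
A \emph{configuration} $(i;a_1,\dots,a_r)$ lists the state and the register
values. The \emph{run} of $\M$ is the sequence of configurations starting from
$(1;0,\dots,0)$. It ends if it reaches state $0$, and then $\M$ \emph{halts}.
Halting is undecidable, already for $r=2$~\cite{Minsky}. We allow other values
of $r$ only for the sake of Theorem~\ref{thm:refined}.

For a halting machine, let $\lambda(\M)$ be the largest value of a single
register during the run, and let $\kappa(\M)$ be the largest sum of the
registers. Thus $\lambda(\M)\leq\kappa(\M)$, and $\kappa(\M)$ is the least
\emph{capacity} of $\M$ in the sense of~\cite{Moore}. As in that paper, we
assume that a halting run ends in $(0;0,\dots,0)$. This is arranged by
appending loops that empty the registers, which changes neither $\lambda$ nor
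$\kappa$.

\section{Algebraic background and notation}\label{sec:background}

Write $[n]=\{1,\dots,n\}$ and $\two=\{0,1\}$. A \emph{relation} of a finite
algebra $\A$ is a subuniverse of a finite power of $\A$, and $\Sg(G)$ is the
relation generated by $G$. An operation $f\colon A^n\to A$ is
\emph{$d$-local} if on each set of at most $d$ points of $A^n$ it agrees with
some term operation. Since $A^n$ is finite, $f$ is a term operation if and only
if it is $d$-local for all $d$. We use the following standard description of
the degree.

\begin{lem}\label{lem:local}
For $d\geq 1$, we have $\deg(\A)\leq d$ if and only if every $d$-local
operation is a term operation.
\end{lem}
\begin{proof}
An $n$-ary operation $f$ preserves all $m$-ary relations if and only if
$f(g_1,\dots,g_n)\in\Sg(\{g_1,\dots,g_n\})$ for all $g_1,\dots,g_n\in A^m$.
This says that $f$ agrees with a term operation on the $m$ rows of the matrix
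with columns $g_1,\dots,g_n$. Hence the operations preserving all relations of
arity at most $d$ are the $d$-local ones.
\end{proof}

Now fix a finite set of \emph{predicates}, each of positive arity. An
\emph{atom} over a set $V$ is a formal expression $p(v_1,\dots,v_k)$, where $p$
is a $k$-ary predicate and $v_1,\dots,v_k\in V$. The set of these is $\At(V)$.
A map $h\colon V\to W$ acts on atoms entry by entry, and so also on sets of
atoms. A \emph{rule} is an expression
\[
  \alpha_1,\dots,\alpha_n\Rightarrow\beta \qquad (n\geq 1)
\]
in which the \emph{premises} $\alpha_i$ and the \emph{conclusion} $\beta$ are
atoms over a set $V$ of \emph{variables}, and every variable occurs in a
premise. Its images under maps $h\colon V\to W$ are its \emph{instances}.

Given a set $\Pi$ of rules, call a set of atoms \emph{closed} if, whenever it
contains the premises of an instance of a rule in $\Pi$, it contains the
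conclusion. Let $\cl(G)$ be the least closed set containing $G$. Maps send
instances to instances, so
\begin{equation}\label{eqn:image}
  \beta\in\cl(G) \quad\text{implies}\quad h\beta\in\cl(hG).
\end{equation}
If $h$ is injective then the converse also holds, by~\eqref{eqn:image} applied
to a left inverse of $h$.

\section{The algebra \texorpdfstring{$\AAM$}{A(M)}}\label{sec:algebra}

Let $\M$ be a Minsky machine with $r$ registers. We use two binary predicates
$S$ and $T$, and an $(r+1)$-ary predicate $Q_i$ for each state $i$. In a rule
concerning register $R$, the symbol $\bar{x}[u]$ denotes the list
$x_1,\dots,x_r$ with $u$ in place of $x_R$.

\begin{defn}\label{defn:rules}
The program $\Pi$ consists of the following rules.
\begin{enumerate}[label=(R\arabic*), itemsep=0.4em]
  \item $S(x,y)\Rightarrow T(x,y)$ \ and \
    $T(x,y),\,S(y,z)\Rightarrow T(x,z)$.
  \item $S(z,y)\Rightarrow Q_1(z,\dots,z)$.
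  \item For each instruction $(i,R,j)$,
    \[
      Q_i(z,\bar{x}[u]),\ S(u,v)\Rightarrow Q_j(z,\bar{x}[v]).
    \]
  \item For each instruction $(i,R,k,j)$,
    \begin{align*}
      Q_i(z,\bar{x}[z])&\Rightarrow Q_k(z,\bar{x}[z]),\\
      Q_i(z,\bar{x}[v]),\ T(z,v),\ S(u,v)&\Rightarrow Q_j(z,\bar{x}[u]).
    \end{align*}
  \item $Q_0(z,\dots,z)\Rightarrow S(z,z)$.
  \item For each predicate and each of its argument places,
    \begin{align*}
      S(u,x),\ S(u,y),\ \phi(x)&\Rightarrow\phi(y),\\
      S(x,u),\ S(y,u),\ \phi(x)&\Rightarrow\phi(y),
    \end{align*}
    where $\phi(x)$ is the atom with that predicate, with $x$ in that place,
    and with distinct new variables in the other places.
\end{enumerate}
\end{defn}

From now on, closure always refers to $\Pi$. One should read $S$ as a successor
relation and $T$ as its transitive closure. The atom $Q_i(z,x_1,\dots,x_r)$
stands for the configuration in state $i$ whose registers hold the distances
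from $z$ to $x_1,\dots,x_r$. Rules (R2)--(R4) run the machine, and (R5) creates
a loop if it halts. By (R6), two successors of the same element are
interchangeable, as are two predecessors.

\begin{defn}\label{defn:algebra}
Let $B=\At(\two)$ and $A=B\cup\{\bot\}$. For any rule
$\rho=(\alpha_1,\dots,\alpha_n\Rightarrow\beta)$ with variable set $V$, whether
or not it belongs to $\Pi$, define $f_\rho\colon A^n\to A$ by
\[
  f_\rho(a)=\begin{cases}
    h\beta & \text{if } a=(h\alpha_1,\dots,h\alpha_n)
      \text{ for some } h\colon V\to\two,\\
    \bot & \text{otherwise.}
  \end{cases}
\]
There is at most one such $h$, since every variable occurs in a premise. A
\emph{guard} is a rule of the form $\alpha,\alpha'\Rightarrow\alpha$. Up to
renaming variables there are finitely many guards. Let $x\wedge y$ be $x$ if
$x=y$, and $\bot$ otherwise. We define
\[
  \AAM=\big\langle A;\ \wedge,\ f_\rho \text{ for $\rho$ in $\Pi$ or $\rho$ a guard}
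  \big\rangle.
\]
\end{defn}

This is a finite algebra with finitely many operations, each at most ternary,
and it can be computed from $\M$. The operation $\wedge$ is a semilattice
operation. The element $\bot$ is \emph{absorbing}: a term takes the value
$\bot$ whenever one of its subterms does.

\begin{ex}
The operation of the second rule in (R1) sends $(T(a,b),S(b,c))$ to $T(a,c)$
for $a,b,c\in\two$, and sends all other pairs to $\bot$. If $S$ and $T$ were the
same predicate, this would be the multiplication of the five-element Brandt
semigroup.
\end{ex}

\section{The encoding of derivations}\label{sec:encoding}

An element of $B$ mentions only $0$ and $1$, but powers of $\AAM$ contain atoms
over arbitrarily large sets. We identify an atom $p(v_1,\dots,v_k)$ over
$\two^d$ with the $d$-tuple whose $j$-th entry is $p(v_1(j),\dots,v_k(j))$.
In this way $\At(\two^d)\subseteq B^d\subseteq A^d$.

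\begin{lem}\label{lem:subpower}
If $G\subseteq\At(\two^d)$ then $\Sg(G)\cap B^d=\cl(G)$.
\end{lem}
\begin{proof}
A map into $\two^d$ is a list of $d$ maps into $\two$. So for
$\gamma_1,\dots,\gamma_n\in\At(\two^d)$, the tuple
$f_\rho(\gamma_1,\dots,\gamma_n)$ lies in $B^d$ exactly when
$\gamma_1,\dots,\gamma_n$ are the premises of an instance of $\rho$, and it is
then the conclusion of that instance. Hence $\Sg(G)\cap\At(\two^d)$ is closed
and contains $\cl(G)$.

Conversely, suppose that a term applied to members of $G$ has its value in
$B^d$. Since $\bot$ is absorbing, so do all its subterms. By induction these
values lie in $\cl(G)$: an operation from $\Pi$ applies its rule, while a guard
or $\wedge$ returns its first argument.
\end{proof}

\begin{thm}\label{thm:coding}
Let $\rho=(\alpha_1,\dots,\alpha_n\Rightarrow\beta)$ be any rule, with variable
set $V$ and set of premises $G$, and let $d\geq 1$.
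\begin{enumerate}
  \item $f_\rho$ is $d$-local if and only if $h\beta\in\cl(hG)$ for all
    $h\colon V\to\two^d$.
  \item $f_\rho$ is a term operation if and only if $\beta\in\cl(G)$.
\end{enumerate}
\end{thm}
\begin{proof}
\Proofitem{(1)}
Let $D$ be the non-empty set of points at which $f_\rho\neq\bot$. A list of $d$
points of $D$ corresponds to a map $h\colon V\to\two^d$. A term $t$ agrees with
$f_\rho$ at these points if and only if $t(h\alpha_1,\dots,h\alpha_n)=h\beta$
in $\AAM^d$. By Lemma~\ref{lem:subpower}, such a term exists if and only if
$h\beta\in\cl(hG)$.

It remains to show that such a term can be made to agree with $f_\rho$
everywhere outside $D$ as well. For each $(i,j)\in[n]^2$ in turn, replace $t$ by
\[
  f_{\beta,\alpha_i\Rightarrow\beta}
  \big(t,\ f_{\alpha_i,\alpha_j\Rightarrow\alpha_i}(x_i,x_j)\big).
\]
Both new operations come from guards, and the replacement preserves agreement
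with $f_\rho$ at any point of $D$. If the final term is not $\bot$ at $a$, then
every pair $(a_i,a_j)$ is an image of $(\alpha_i,\alpha_j)$ under a map into
$\two$. Thus each $a_i$ has the predicate of $\alpha_i$, and any two
occurrences of a variable in the premises receive the same bit. This means that
$a\in D$.

\Proofitem{(2)}
If $\beta\in\cl(G)$ then $f_\rho$ is $d$-local for all $d$, by (1)
and~\eqref{eqn:image}. For the converse, apply (1) with $d$ large and $h$
injective.
\end{proof}

Rule (R6) will be used only through the next lemma, which is the usual quotient
by indiscernible elements. Say that a set $F$ of atoms is \emph{folded} if in
the digraph $\{(u,v)\mid S(u,v)\in F\}$ each vertex has at most one successor
and at most one predecessor. A folded set is automatically closed under (R6),
since the first two premises force $x$ and $y$ to take the same value.

\begin{lem}\label{lem:fold}
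If $F\subseteq\At(V)$ is closed then there is a surjection $\pi\colon V\to W$
such that $\pi F$ is closed and folded, and for all $\alpha\in\At(V)$,
\begin{equation}\label{eqn:fold}
  \alpha\in F \quad\text{if and only if}\quad \pi\alpha\in\pi F.
\end{equation}
\end{lem}
\begin{proof}
Put $x\sim y$ if $\phi(x)\in F\Leftrightarrow\phi(y)\in F$ whenever $\phi$ is an
atom over $V$ with one place left blank. This is an equivalence relation; let
$\pi$ be its quotient map. Changing one entry at a time gives~\eqref{eqn:fold}.
Every assignment of variables in $W$ lifts to $V$, so $\pi F$ is closed
by~\eqref{eqn:fold}. If $\pi F$ contains $S(\pi u,\pi x)$ and $S(\pi u,\pi y)$,
then $F$ contains $S(u,x)$ and $S(u,y)$, and (R6) gives $x\sim y$. The same
argument applies to predecessors.
\end{proof}

\section{If \texorpdfstring{$\M$}{M} does not halt}\label{sec:nohalt}

The lower bound comes from a path on which the machine cannot finish its run.

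\begin{thm}\label{thm:lower}
If $\deg(\AAM)\leq d<\infty$ then $\M$ halts and $\lambda(\M)\leq 2^d$.
\end{thm}
\begin{proof}
Put $n=2^d$ and suppose that the conclusion fails. Let $C$ be the set of
configurations in the longest initial segment of the run in which no register
exceeds $n$. Then no member of $C$ has state $0$. Let $V=\{0,\dots,n\}$, and
let $\rho$ be the rule
\[
  S(0,1),\ S(1,2),\ \dots,\ S(n-1,n)\ \Rightarrow\ T(0,0),
\]
with set of premises $G$ and conclusion $\beta$. We show that $f_\rho$ is
$d$-local but is not a term operation, contradicting Lemma~\ref{lem:local}.

Let $F\subseteq\At(V)$ consist of $G$, the atoms $T(u,v)$ with $u<v$, and the
atoms $Q_i(z,z+a_1,\dots,z+a_r)$ that have all entries in $V$ and satisfy
$(i;a_1,\dots,a_r)\in C$. This set is folded and is closed under (R1) and (R2).
In an instance of (R4) with premises in $F$, the tested register is zero for
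the first rule and positive for the second. So each instance of (R3) or (R4)
with premises in $F$ performs a correct step from a configuration in $C$. The
new register values are at most $n$, and hence the conclusion is in $F$.
Rule (R5) never applies. Thus $F$ is closed and $\beta\notin F$. By
Theorem~\ref{thm:coding}(2), $f_\rho$ is not a term operation.

Now take any $h\colon V\to\two^d$. Apply Lemma~\ref{lem:fold} to $\cl(hG)$, and
put $g=\pi h$ and $E=\pi\cl(hG)$. Since $|V|>2^d$, there are $u<v$ with
$g(u)=g(v)$. The set $E$ contains $gG$ and predecessors in it are unique, so
stepping back $u$ times gives $g(0)=g(v-u)$. By (R1),
\[
  g\beta=T\big(g(0),g(v-u)\big)\in E.
\]
Hence $h\beta\in\cl(hG)$ by~\eqref{eqn:fold}, and $f_\rho$ is $d$-local by
Theorem~\ref{thm:coding}(1).
\end{proof}

\section{If \texorpdfstring{$\M$}{M} halts}\label{sec:halt}

We first show that the operations $f_\rho$ are the only possible obstacles to
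finite degree. This step does not depend on the behavior of $\M$.

Call two members of $B$ \emph{similar} if they have the same predicate. For
similar $a$ and $b$, let $a\nand b$ be the atom with that predicate obtained by
applying the Boolean operation \textsc{nand} in each place. Similarity and
$\nand$ extend coordinatewise to $B^n$.

\begin{lem}\label{lem:terms}
Let $t$ be an $n$-ary term, and let $a,b\in B^n$ satisfy $t(a),t(b)\in B$.
\begin{enumerate}
  \item If $t$ contains an operation symbol other than $\wedge$, then $a_i$ and
    $b_i$ are similar for every variable $x_i$ occurring in $t$.
  \item If $a$ and $b$ are similar, then so are $t(a)$ and $t(b)$, and
    $t(a\nand b)=t(a)\nand t(b)$.
\end{enumerate}
\end{lem}
\begin{proof}
At both $a$ and $b$, every node of the term tree has its value in $B$.

\Proofitem{(1)}
A node labeled $f_\rho$ determines the predicates at itself and at its
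children. A node labeled $\wedge$ has the same value as its children. The tree
is connected and has a node of the first kind, so $t$ alone determines the
predicate at every node.

\Proofitem{(2)}
The assertion is clear for variables and for $\wedge$. It holds for $f_\rho$
because $h\alpha\nand h'\alpha=(h\nand h')\alpha$ for all $\alpha\in\At(V)$ and
$h,h'\colon V\to\two$. The general case follows by induction on $t$.
\end{proof}

\begin{prop}\label{prop:shape}
Let $f\colon A^n\to A$, $n\geq 1$, be $5$-local and depend on all its variables.
Then $f=x_1\wedge\dots\wedge x_n$, or $f=f_\rho$ for some rule $\rho$.
\end{prop}
\begin{proof}
First, $f(a)=\bot$ whenever some $a_i=\bot$. Indeed, take a term that agrees
with $f$ at $a$ and at two points witnessing that $f$ depends on $x_i$. This
term contains $x_i$, so its value at $a$ is $\bot$. Hence
$D=\{a\mid f(a)\neq\bot\}$ is a subset of $B^n$. It is non-empty because $f$ is
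not constant.

\Case{some $a,b\in D$ are not similar}
Choose $i$ such that $a_i$ and $b_i$ are not similar. Write $a^j$ for the result
of replacing the $j$-th entry of $a$ by $\bot$. Given $c\in A^n$ and $j\in[n]$,
let $t$ agree with $f$ at $a$, $b$, $a^i$, $a^j$, and $c$. Since
$t(a^i)=t(a^j)=\bot\neq t(a)$, both $x_i$ and $x_j$ occur in $t$. By
Lemma~\ref{lem:terms}(1), $t$ is a meet of variables. If all entries of $c$ are
equal, this gives $f(c)=c_i$. Otherwise we choose $j$ with $c_j\neq c_i$ and
obtain $f(c)=\bot$. So $f=x_1\wedge\dots\wedge x_n$.

\Case{all members of $D$ are similar}
For $a,b\in D$, apply Lemma~\ref{lem:terms}(2) to a term that agrees with $f$ at
$a$, $b$, and $a\nand b$. We find that the values of $f$ on $D$ share one
predicate $p$, that $D$ is closed under $\nand$, and that
$f(a\nand b)=f(a)\nand f(b)$.

Let $p_1,\dots,p_n$ be the predicates of the entries of a member of $D$, and let
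$I$ be the set of pairs $(i,\ell)$ with $\ell$ an argument place of $p_i$.
Forgetting the predicates, we regard $D$ as a subset of $\two^I$. As
\textsc{nand} generates all Boolean operations, $D$ is a Boolean subalgebra of
$\two^I$, and each bit of $f$ is a Boolean homomorphism $D\to\two$. Therefore
$D$ consists of all functions that are constant on the blocks of some partition
$V$ of $I$, and each bit of $f$ is evaluation at a block.

Let $\alpha_i\in\At(V)$ have predicate $p_i$ and, in place $\ell$, the block
containing $(i,\ell)$. Let $\beta\in\At(V)$ have predicate $p$ and, in place
$\ell$, the block that gives the $\ell$-th bit of $f$. Then $f=f_\rho$ for
$\rho=(\alpha_1,\dots,\alpha_n\Rightarrow\beta)$.
\end{proof}

We now use halting to show that every underivable rule has a small underivable
instance.

\begin{lem}\label{lem:small}
Suppose that $\M$ halts, and put $\lambda=\lambda(\M)$. Let $V$ be finite,
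$G\subseteq\At(V)$, and $\beta\in\At(V)\setminus\cl(G)$. There is a map $h$ from
$V$ to a set of at most $(r+1)(\lambda+1)+1$ elements with
$h\beta\notin\cl(hG)$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:fold} gives $\pi\colon V\to W$ such that $F=\pi\cl(G)$ is closed
and folded and $\pi\beta\notin F$. The connected components of the $S$-digraph
of $F$ on $W$ are directed paths and directed cycles.

Each component has at most $\lambda+1$ vertices. Otherwise there are distinct
$z_0,\dots,z_{\lambda+1}$ with $S(z_a,z_{a+1})\in F$ for $0\leq a\leq\lambda$.
By (R1), $T(z_0,z_a)\in F$ for $a\geq 1$. By (R2)--(R4) and induction along the
run,
\[
  Q_i(z_0,z_{a_1},\dots,z_{a_r})\in F
\]
for every configuration $(i;a_1,\dots,a_r)$ of the run. The last configuration
gives $Q_0(z_0,\dots,z_0)\in F$, so $S(z_0,z_0)\in F$ by (R5). Then $z_0$ has two
successors, a contradiction.

Let $K$ be the union of the components that contain an entry of $\pi\beta$. An
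atom has at most $r+1$ entries, so $|K|\leq(r+1)(\lambda+1)$. Let
$g\colon W\to K\cup\{*\}$ fix $K$ and send everything else to a new element $*$.
Define $F'\subseteq\At(K\cup\{*\})$ to consist of
\begin{itemize}
  \item the atoms in $F\cap\At(K)$,
  \item the atom $S(*,*)$, and
  \item all atoms that contain $*$ and have a predicate other than $S$.
\end{itemize}
No $S$-edge of $F$ joins $K$ to its complement, so $gF\subseteq F'$. Also
$g\pi\beta=\pi\beta\notin F'$. Thus $h=g\pi$ will do, provided that $F'$ is
closed.

The set $F'$ is folded, so it is closed under (R6). Consider an instance of one
of (R1)--(R5) with premises in $F'$. If no variable takes the value $*$, the
conclusion lies in $F\cap\At(K)$. Suppose that some variable does. In each of
these rules, every variable either occurs in the conclusion or shares an
$S$-premise with one that does. Since the only $S$-neighbor of $*$ in $F'$ is
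$*$ itself, the conclusion contains $*$. For (R5) it is $S(*,*)$, and for the
other rules its predicate is not $S$. In both cases it lies in $F'$.
\end{proof}

\begin{thm}\label{thm:upper}
If $\M$ halts, $d\geq 5$, and $2^d>(r+1)(\lambda(\M)+1)$, then
$\deg(\AAM)\leq d$.
\end{thm}
\begin{proof}
Let $f$ be $d$-local. By Lemma~\ref{lem:local}, we must show that it is a term
operation. If $f$ is constant, its value is $f(\bot,\dots,\bot)=\bot$. This
constant is the term $f_\gamma(x_1,x_1)$ for any guard $\gamma$ whose premises
have different predicates.

If $f$ is not constant, we may discard the variables on which it does not
depend, by identifying them with one on which it does. By
Proposition~\ref{prop:shape}, $f$ is then a meet of variables, or else
$f=f_\rho$ for a rule with set of premises $G$ and conclusion $\beta$. In the
latter case Theorem~\ref{thm:coding}(1) gives $h\beta\in\cl(hG)$ for all maps
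$h$ into $\two^d$, and so for all maps into sets of at most $2^d$ elements.
Lemma~\ref{lem:small} now forces $\beta\in\cl(G)$, and $f$ is a term operation
by Theorem~\ref{thm:coding}(2).
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The two bounds give Moore's main theorem~\cite[Theorem~9.1]{Moore} for our
algebra, with $5$ in place of his constant $15$.

\begin{thm}\label{thm:main}
For a two-register Minsky machine $\M$, the following conditions are equivalent:
\begin{enumerate}
  \item $\M$ halts;
  \item $\AAM$ has finite degree;
  \item $\M$ halts and $\kappa(\M)\geq\deg(\AAM)-5$.
\end{enumerate}
In particular, the Finite Degree Problem is undecidable.
\end{thm}
\begin{proof}
Theorem~\ref{thm:upper} with $d=\kappa(\M)+5$ shows that (1) implies (3).
Clearly (3) implies (2), and (2) implies (1) by Theorem~\ref{thm:lower}. The last
statement follows because $\AAM$ is computable from $\M$.
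\end{proof}

Moore's algebras have two further properties: their signature does not depend
on the machine, and their degree is at least
$\kappa(\M)$~\cite[Theorem~6.3]{Moore}. The signature of $\AAM$ varies, and its
degree is logarithmic in $\kappa(\M)$. Both differences are easily removed, the
first by the classical matrix power construction (see Taylor~\cite{Taylor}).

\begin{thm}\label{thm:refined}
From a two-register Minsky machine $\M$ one can compute a finite algebra $\A^*$
whose fundamental operations are a semilattice operation, one further binary
operation, and one ternary operation, such that $\deg(\A^*)=\infty$ if $\M$ does
not halt, and otherwise
\[
  \kappa(\M)\leq\deg(\A^*)\leq\kappa(\M)+5.
\]
\end{thm}
\begin{proof}
Let $\M'$ be the following four-register machine. It sets its third register to
$1$ and then simulates $\M$ on the first two. After each increment of $\M$ it
doubles the third register, and after each decrement it halves it. To do so it
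moves the contents to the fourth register and moves them back at twice or half
the rate. If $\M$ halts, $\M'$ empties its registers and halts. Between simulated
steps the third register holds $2^{a_1+a_2}$. So $\M'$ halts if and only if $\M$
does, and then $\lambda(\M')=2^{\kappa}$ with $\kappa=\kappa(\M)$. Since
$5(2^\kappa+1)<2^{\kappa+5}$, Theorems~\ref{thm:lower} and~\ref{thm:upper} show
that $\A=\A(\M')$ has the degree required of $\A^*$.

List the fundamental operations of $\A$ as $f_1,\dots,f_k$, adding dummy
variables to make them ternary. Let $\A^*$ have universe $A^k$ and three
operations: coordinatewise $\wedge$,
\[
  x\cdot y=(x_2,\dots,x_k,y_1),
  \qquad\text{and}\qquad
  \Phi(x,y,z)=\big(f_i(x_i,y_i,z_i)\big)_{i\in[k]}.
\]
An $n$-ary operation on $A^k$ has $k$ components, each a $kn$-ary operation on
$A$. We claim that it is a term operation of $\A^*$ if and only if its
components are term operations of $\A$. Necessity is clear. For sufficiency,
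note that $x\cdot x$ is a cyclic shift, so any component of a term operation can
be moved to any position. Using $\Phi$, we see that the components of $n$-ary
term operations are closed under each $f_i$. They include the projections, and
hence all $kn$-ary term operations of $\A$. Finally, the components of
$(\cdots((t_1\cdot t_1)\cdot t_2)\cdots)\cdot t_k$ are the first components of
$t_1,\dots,t_k$, so components can be chosen independently. This proves the
claim.

It follows that an operation on $A^k$ is $d$-local if and only if its components
are. Up to dummy variables, any operation on $A$ can serve as all $k$ components
of an operation on $A^k$. By Lemma~\ref{lem:local}, $\deg(\A^*)=\deg(\A)$.
\end{proof}

Moore's corollary on the growth of the degree therefore holds in this
signature: the degree of a finitely related algebra is not bounded by any
computable function of its size. Such a bound would give a computable bound on
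$\kappa(\M)$ for halting $\M$, and this would decide halting.

By Lemma~\ref{lem:local}, having finite degree is a $\Sigma^0_2$ property,
whereas a reduction from halting shows only that it is $\Sigma^0_1$-hard.
Theorem~\ref{thm:coding} and Proposition~\ref{prop:shape} hold for every finite
set of rules, so other programs may help with the following question.

\begin{prob}
Is the Finite Degree Problem $\Sigma^0_2$-complete?
\end{prob}

\end{document}
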